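\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\lra}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
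\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Quadratic Gromov--Witten invariants in positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadratic count of rational curves through points of a del Pezzo surface is an invariant, but in positive genus the same count depends on the points. We show that this dependence is governed by a zero-cycle. A configuration $P$ constraining curves of genus $g$ and class $D$ determines the class $[P]+K_S\cdot D$ of degree $g-1$. Over any field of characteristic $0$, the quadratic count is invariant under $R$-equivalence of $P$, modulo transfers from the fields over which this class becomes effective. The genus $0$ invariants of Kass, Levine, Solomon and Wickelgren and Shustin's real invariants in positive genus are two instances. We then prove an Abramovich--Bertram formula which lowers the genus. As an application, we compute such invariants in every genus, and show that they are not determined by ranks and signatures.
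\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper constructs quadratic enumerative invariants for curves of positive genus on surfaces. Kass, Levine, Solomon and Wickelgren \cite{KLSW1,KLSW2} showed that rational curves through points of a del Pezzo surface over a field $k$ have an invariant count in the Grothendieck--Witt ring $\GW(k)$. See also \cite{Lev}. The rank of this count is a Gromov--Witten invariant, and over $\R$ its signature is a Welschinger invariant \cite{Wel}. Brugall\'e and Wickelgren \cite{BW} determined how it changes under surgery, which led to its computation on many surfaces \cite{BRW}.

The weight used in these works makes sense for a nodal curve of any genus, and near the tropical limit the resulting count is computed in \cite{JPP}. In positive genus, however, the count depends on the points, already for real plane curves \cite{IKS}; see \cite{SS} for a recent account. Shustin \cite{Shu} found an exception. The real count in genus $g$ is invariant if the surface has at least $g+1$ real components and the points are distributed among them with suitable parities. His condition is topological, and has no evident meaning over other fields. We show that it is a case of a condition on zero-cycles.

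Let $S$ be a surface over a field $k$ of characteristic $0$, let $D\in\Pic S$, and let $g\ge0$. Fix an \'etale $k$-algebra $\sigma$ of degree
\[
n=-K_S\cdot D+g-1 .
\]
A \emph{configuration} is a $k$-point $P$ of the Weil restriction $\Res_{\sigma/k}S$. For general $P$ we consider the element
\begin{equation}\label{eq:count}
N_g(S,D,P)=\sum_C\Tr_{k(C)/k}\lra{\mu(C)}
\end{equation}
of the Witt ring $\W(k)$. The sum is over the integral curves of geometric genus $g$ and class $D$ through $P$, and $\lra{\mu(C)}$ is the product of the masses of the nodes of $C$, as in \cite{KLSW1}. Nothing is lost in passing from $\GW(k)$ to $\W(k)$, since the rank does not depend on $P$. We attach to $P$ the class
\[
z(P)=[P]+K_S\cdot D\in\CH_0(S),\qquad \deg z(P)=g-1,
\]
and the ideal
\[
\fa(P)=\sum_{L}\Tr_{L/k}\W(L)\subseteq \W(k),
\]
where $L$ runs over the finite extensions of $k$ over which $z(P)$ is the class of an effective cycle. The zero cycle counts as effective. Recall that two $k$-points of a proper variety are \emph{$R$-equivalent} if they are joined by a chain of images of $\P^1_k$. Both $z(P)$ and $\fa(P)$ depend only on the $R$-equivalence class of $P$.

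\begin{thm}\label{thm:intro-inv}
Let $S$ be a del Pezzo surface of degree at least $2$ over a field of characteristic $0$, and suppose that $-K_S\cdot D\ge4$. For any $g\ge 0$ and any two $R$-equivalent general configurations $P$ and $P'$,
\[
N_g(S,D,P)\equiv N_g(S,D,P')\pmod{\fa(P)} .
\]
\end{thm}

Three special cases explain the statement. If $g=0$, then $z(P)$ has degree $-1$ and is never effective. So $\fa(P)=0$, and we recover the invariance of \cite{KLSW1}. If $k=\R$, then $\fa(P)=0$ as soon as $z(P)$ is not effective over $\R$. This is what Shustin's condition guarantees; see Section~\ref{sec:real}. If $S$ is $k$-rational and $g\ge1$, then $z(P)$ is effective and the theorem says nothing, in agreement with the failure of invariance for the plane.

In general $\fa(P)$ is a proper ideal exactly when no extension of odd degree makes $z(P)$ effective. On a geometrically rational surface with a rational point, all cycles of large degree are effective \cite{CT}; see also \cite{Voi}. Such a surface therefore carries invariants in finitely many genera only. Our general statement, Theorem~\ref{thm:inv}, also covers a class of conic bundles with arbitrarily many singular fibers, and these provide invariants in every genus.

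Our second result computes the invariants. Let $\cX\to\Spec k[[t]]$ be a Lefschetz fibration with $r$ nodes (Definition~\ref{df:lef}). As in \cite{BW}, each $d\in k^*$ determines a surface $\Sigma(d)$ over $F=k((t))$. It degenerates to the union of a surface $\widetilde S$ and $r$ quadrics $Q_i(d)$, glued along conics $E_i$. The surface $\Sigma(1)$ carries vanishing cycles $\gamma_i$. Let $\fb\subseteq\W(F)$ be the ideal of transfers from the finite extensions of $F$ over which some $E_i$ has a point.

\begin{thm}\label{thm:intro-AB}
Let $D$ be a line bundle on $\cX$ of anticanonical degree at least $4$, and let $g\ge r$. Let $P$ be a general configuration of $n-r$ points of $\widetilde S$, at least one of them rational, and let $p_i$ be a general $k$-point of $Q_i(d)$ for each $i$. Denote general lifts of these points by the same letters. Then, modulo $\fb$,
\begin{multline*}
N_g\bigl(\Sigma(d),D,P\cup\{p_1,\dots,p_r\}\bigr)\\
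\equiv\sum_{l_1,\dots,l_r\ge1}\ \prod_{i=1}^r(-1)^{l_i-1}l_i^2\cdot
N_{g-r}\Bigl(\Sigma(1),D-\sum_i l_i\gamma_i,P\Bigr).
\end{multline*}
\end{thm}

For $r=g$ and del Pezzo fibers, $\fb$ contains the ideal of Theorem~\ref{thm:intro-inv} (Proposition~\ref{prop:ab}). The formula then expresses a genus $g$ invariant through genus $0$ counts. For one node its real counterpart is due to Ding \cite{Din}; see also \cite[Theorem 1.9]{Bru2}. We follow the degeneration method of Abramovich and Bertram \cite{AB} in the form given to it in \cite{BW}.

\medskip
To prove Theorem~\ref{thm:intro-inv}, we join $P$ to $P'$ by a general very free rational curve, and apply the residue theorem for Witt groups to the resulting family of solutions. Cusps, tacnodes and reducible curves produce no residue. Two new phenomena occur in positive genus: the genus can drop, and the points can fail to impose independent conditions on an immersed curve. In both cases the line bundle $\omega_S(P)$ has a section on the normalization of the curve. The divisor of this section represents $z(P)$.

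Section~\ref{sec:appl} contains applications to real surfaces, cubic surfaces and conic bundles. In particular, for each $g\ge 1$ we obtain two genus $g$ invariants of the same rank, over a field containing $\C$, which are distinct (Corollary~\ref{cor:nonreal}).

We do not treat positive characteristic, nor invariance under deformation of the surface.

\section{Background}

\subsection{Transfers and residues}
All fields have characteristic $0$. We refer to \cite{Lam} for Witt rings. For a finite extension $L/k$, the group $\Tr_{L/k}\W(L)$ is an ideal of $\W(k)$, annihilated by every form that becomes hyperbolic over $L$. It is the unit ideal if $[L:k]$ is odd, and consists of classes of even rank otherwise.

\begin{lemma}\label{lm:residue}
Let $B$ be a smooth projective curve over $k$, possibly disconnected, and let $\lambda\colon B\to\P^1$ be finite and \'etale over $0$ and $\infty$. Let $\mu$ be a rational function that is a unit along the fibers $B_0$ and $B_\infty$. Then
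\[
\Tr_{B_0/k}\lra\mu-\Tr_{B_\infty/k}\lra\mu\in\sum_x\Tr_{k(x)/k}\W(k(x)),
\]
where $x$ runs over the closed points of $B$ above $\Gm$ at which $\mu\,d\lambda$ has odd order.
\end{lemma}

\begin{proof}
For a nonzero rational differential $\eta$, put $\partial_x\eta=0$ if $\ord_x\eta$ is even. Otherwise multiply $\eta$ by a square so that it has a simple pole at $x$, and put $\partial_x\eta=\lra{\operatorname{res}_x\eta}$. The residue theorem of \cite{GHKS} says that $\sum_x\Tr_{k(x)/k}\partial_x\eta=0$ in $\W(k)$. Apply it to $\eta=\mu\,d\lambda/\lambda$.
\end{proof}

\subsection{Families of curves}
We use the following standard facts; see \cite{AC}, \cite[Section 2]{CH} and \cite[Section 3]{Vak}.

\begin{lemma}\label{lm:severi}
Let $S$ be a smooth projective surface over an algebraically closed field. Let $V$ be an irreducible family of integral curves on $S$, of class $A$ and geometric genus $h$. Let $f\colon C\to S$ be the normalization of a general member, and let $R$ be its ramification divisor.
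\begin{enumerate}[\rm(1)]
\item We have $\dim V\le h^0\bigl(\omega_C\otimes f^*\omega_S^{-1}(-R)\bigr)$.
\item Let $\Delta'$ be a smooth curve, possibly empty, such that $f^{-1}(\Delta')$ consists of $e$ points. If $-(K_S+\Delta')\cdot A+e\ge1$, then
\[
\dim V\le-(K_S+\Delta')\cdot A+e+h-1 .
\]
\item Suppose that $\dim V=-K_S\cdot A+h-1$, and fix a reduced curve $G$. If $-K_S\cdot A\ge2$, then $f$ is an immersion and $f^*G$ is reduced. If $-K_S\cdot A\ge4$, then $f(C)$ is nodal and smooth along $G$.
\end{enumerate}
\end{lemma}

Here and below an \emph{immersion} is an unramified map. Parts (1) and (2) hold because, at a general point, the tangent space of $V$ injects into the sections of the ordinary, respectively logarithmic, normal sheaf modulo torsion.

\subsection{Quadratic counts in genus $g$}\label{sec:counts}
We work in the following setting.

\begin{hyp}\label{hyp}
The surface $S$ is smooth, projective and geometrically rational. The reduced curve $\Delta\subset S$ may be empty, and its geometric components are disjoint smooth rational curves. The class $-K_S-\Delta$ is nef. Every integral curve $C\subset S_{\bar k}$ not contained in $\Delta$ satisfies $-K_S\cdot C\ge1$, and its normalization is an immersion if equality holds.
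\end{hyp}

\begin{exa}\label{exa:hyp}
A del Pezzo surface of degree at least $2$ satisfies Hypothesis~\ref{hyp} with $\Delta=\emptyset$, because its curves of anticanonical degree $1$ are $(-1)$-curves. So does a del Pezzo surface of degree $1$ without cuspidal anticanonical curves.

Let $a\in k^*$, and let $p(\tau)$ be a squarefree polynomial of degree $2m-1$ or $2m$. The equation $x^2-ay^2=p(\tau)w^2$ defines a smooth conic bundle over $\P^1$ with $2m$ singular geometric fibers. Let $\Phi$ be the class of a fiber. The curve $\Delta=\{w=0\}$ consists of two disjoint sections of self-intersection $-m$, defined over $k(\sqrt a)$, and $-K_S=\Delta+2\Phi$. Outside $\Delta$, the components of singular fibers have anticanonical degree $1$, and all other curves have degree at least $2$. So Hypothesis~\ref{hyp} holds.
\end{exa}

Fix such a pair $(S,\Delta)$, a class $D\in\Pic S$ with $-K_S\cdot D\ge4$, and $g$, $n$, $\sigma$ as in the introduction. Put $Y=\Res_{\sigma/k}S$. Consider the stack of $n$-pointed stable maps of genus $g$ and class $D$, with its markings twisted by $\sigma$ as in \cite{KLSW2}. Let $\M$ be the closure in it of the locus of normalizations of integral nodal curves. It has pure dimension $2n$, and the evaluation map $\ev\colon\M\to Y$ is proper.

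By Lemma~\ref{lm:severi} and generic smoothness, there is a dense open $U\subset Y$ over which $\ev$ is finite \'etale, and whose fiber over $P\in U$ consists of all the integral curves of genus $g$ and class $D$ through $P$. Moreover these curves are nodal, and smooth along $P$. We call the configurations in $U$ \emph{general}.

The branches at the nodes of such a curve $C$ form a finite \'etale $k(C)$-scheme, the \emph{double point locus}. Its geometric points are the ordered pairs of distinct points of the normalization with the same image. We let $\mu(C)\in k(C)^*/k(C)^{*2}$ be its discriminant. By the formula for the discriminant of a tower, $\lra{\mu(C)}$ is the weight of \cite{KLSW1}. This defines the count \eqref{eq:count} for $P\in U(k)$.

\begin{defi}\label{df:ideal}
Let $\fa(P)$ be the sum of the ideals $\Tr_{L/k}\W(L)$, over the finite extensions $L/k$ such that $z(P)_L$ is effective or some geometric component of $\Delta$ is defined over $L$.
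\end{defi}

\section{The evaluation map in codimension one}

In this section the ground field is algebraically closed, so that $Y=S^n$.

\subsection{Limits of curves}\label{sec:limits}
The first lemma will also be applied to a degenerating surface. Let $X$ be either $S$ or the special fiber of a Lefschetz fibration as in Definition~\ref{df:lef}. Let $\cC$ be a family of nodal curves of genus $g$ over a complete discrete valuation ring, with smooth generic fiber. Suppose it maps to the constant family $S$, or to the fibration, and that the generic fiber has class $D$ and does not map into $\Delta$. Let $f\colon C\to X$ be the special fiber.

Let $\Delta'$ be the union of the components of $\Delta$ contained in $f(C)$, and let $\#\Delta'$ be their number. Let $M_1,\dots,M_c$ be the other components of $f(C)$. If $M_i$ has geometric genus $h_i$ and has $e_i$ branches along $\Delta'$, put
\[
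\rho_i=-(K_X+\Delta')\cdot M_i+e_i+h_i-1 .
\]
By Lemma~\ref{lm:severi}(2), applied on the minimal resolution of $X$, curves with these invariants move in families of dimension at most $\rho_i$. Only finitely many families occur. Consequently:
\begin{equation}\label{eq:codim}
\parbox{0.8\textwidth}{the configurations of $m$ points lying on a curve with the invariants of $f(C)$ have codimension at least $m-\sum_i\rho_i$ in $X^m$.}
\end{equation}

Call a component of $C$ \emph{principal} if it maps onto some $M_i$. Consider the union of the nodes and the contracted components of $C$ lying outside $f^{-1}(\Delta')$, and call its connected components \emph{junctions}. For a junction $J$, let $e_J\ge1$ be the number of points of the normalized principal components that lie in $J$.

\begin{lemma}\label{lm:limit}
We have $\sum_i\rho_i\le n-\#\Delta'-\sum_J(e_J-1)$.
\end{lemma}

\begin{proof}
Put $H=-K_X-\Delta'$. For a principal component $\Gamma$, let $g_\Gamma$ be its geometric genus and $e_\Gamma$ the number of points of its normalization over $\Delta'$. We have $H\cdot\Gamma\ge0$ and $H\cdot\Gamma+e_\Gamma\ge1$. Hence
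\[
\sum_i\rho_i\le\sum_\Gamma(H\cdot\Gamma+e_\Gamma+g_\Gamma-1).
\]
Let $Z$ run over the connected components of $f^{-1}(\Delta')$, and define $e_Z$ as for junctions. Then $\sum e_Z=\sum e_\Gamma$. The graph with vertices the $\Gamma$, $Z$ and $J$, and with edges the points just counted, is connected. Its first Betti number is at most $g-\sum g_\Gamma$, so
\[
g-1\ge\sum_\Gamma(g_\Gamma-1)+\sum_Z(e_Z-1)+\sum_J(e_J-1).
\]
Suppose that $u$ of the $Z$ map onto a component of $\Delta'$ and that $v$ map to a point. By adjunction $H$ has degree $2$ on each component of $\Delta'$, so $\sum H\cdot\Gamma\le H\cdot D-2u$. Combining these facts gives
\[
\sum_i\rho_i\le H\cdot D+g-1-u+v-\sum_J(e_J-1).
\]
Since $u\ge\#\Delta'$, it remains to see that $v\le\Delta'\cdot D$. The pullback of $\Delta'$ to $\cC$ is an effective Cartier divisor, whose horizontal part has degree $\Delta'\cdot D$. Suppose this horizontal part misses some $Z$ that maps to a point. The part of the divisor supported on $Z$ is then nonzero and has self-intersection $0$. This contradicts Zariski's lemma, since $Z\ne C$.
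\end{proof}

\begin{prop}\label{prop:walls}
There is a closed subset $Y_2\subset Y$ of codimension at least $2$ such that every point $(f\colon C\to S,P)$ of $\M$ over $Y\setminus Y_2$ has one of the following types.
\begin{enumerate}[\rm(i)]
\item The curve $C$ is smooth, and $f$ is birational onto its image, with ramification divisor of degree at most $1$.
\item The curve $C$ has two smooth components meeting once, $f$ is an immersion birational onto its image, and $H^0(C,f^*\omega_S(P))=0$.
\item The cycle $f_*C$ is an integral curve of geometric genus $g-1$, smooth along $P$.
\item The image of $f$ contains exactly one component of $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the points of $P$ are distinct and, by \eqref{eq:codim}, that $\sum\rho_i\ge n-1$. If $\Delta'\ne\emptyset$, then Lemma~\ref{lm:limit} gives (iv). Otherwise write $f_*C=\sum m_iM_i$. Then
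\[
1\ge n-\sum_i\rho_i=\sum_i(m_i-1)(-K_S\cdot M_i)+(c-1)+\Bigl(g-\sum_ih_i\Bigr),
\]
and the three terms are nonnegative. If the first is positive, then $c=1$ and $-K_S\cdot D=2$, which is excluded. So $f_*C$ is reduced, and three cases remain. In each we may discard any family of pairs $(f_*C,P)$ of dimension at most $2n-2$.

If $c=1$ and $h_1=g-1$, the image moves in dimension at most $n-1$. We may then assume that $P$ avoids its singular points, which gives (iii).

If $c=1$ and $h_1=g$, then $C$ is the normalization of $M_1$ with contracted rational trees attached. There are no such trees, by stability and because the points are distinct. If the ramification divisor has degree at least $2$, then Lemma~\ref{lm:severi}(1) and Riemann--Roch show that $M_1$ moves in dimension at most $n-2$. Discarding this case gives (i).

Finally let $c=2$ and $h_1+h_2=g$. We may assume that $(M_1,M_2)$ is general in a product of families of dimensions $\rho_1$ and $\rho_2$, and that $P$ is general on $M_1\cup M_2$. We may also assume that $M_i$ contains at most $\rho_i+1$ of the points. By stability, $C$ consists of the two normalizations $C_1,C_2$ joined at one point $q$. One of the $M_i$ has anticanonical degree at least $2$. So Lemma~\ref{lm:severi}(3) and Hypothesis~\ref{hyp} show that $f$ is an immersion.

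Put $N_i=\omega_{C_i}\otimes f^*\omega_S^{-1}$. It is nonspecial, with $h^0(N_i)=\rho_i$ and $h^0(N_i(q))=\rho_i+1$. After renumbering, $C_1$ carries $\rho_1+1$ general points and $C_2$ carries $\rho_2$. A section of $\omega_C\otimes f^*\omega_S^{-1}(-P)$ therefore vanishes on $C_1$, and then on $C_2$. This line bundle has Euler characteristic $0$, so Serre duality gives (ii).
\end{proof}

\subsection{Double point locus and ramification}
In genus $0$, the comparison between the double point locus and the ramification of $\ev$ is the basis of \cite{Lev,KLSW2}. It persists in higher genus wherever $f^*\omega_S(P)$ has no section.

\begin{prop}\label{prop:parity}
Let $(f,P)$ be a point of type {\rm(i)} or {\rm(ii)} such that $H^0(C,f^*\omega_S(P))=0$. Then $\M$ is smooth at this point, which has no automorphisms. Let $\Spec\bar k[[s]]\to\M$ be an arc centered there whose generic point lies over $U$. Along this arc, the orders of $\mu$ and of the Jacobian determinant of $\ev$ have the same parity.
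\end{prop}

\begin{proof}
There are no automorphisms because $f$ is birational onto its image. Put $\cL=\omega_C\otimes f^*\omega_S^{-1}(-P)$. Since $\chi(\cL)=0$, Serre duality gives $H^0(\cL)=H^1(\cL)=0$.

The double point locus of the generic curve of the arc decomposes according to the pair $(b,b')\in C\times C$ to which an ordered pair specializes. If $b\ne b'$, the parts belonging to $(b,b')$ and $(b',b)$ are isomorphic, so together they contribute a square to $\mu$. The part belonging to $(b,b)$ is empty if $f$ is unramified at $b$.

Suppose first that $f$ is an immersion. Then $\mu$ is a square. Deformations of $f$ through prescribed points are governed by the cohomology of $\cL$, so $\ev$ is \'etale. This proves the proposition for immersions.

Now let $C$ be smooth, with one simple ramification point $b$. The normal sheaf of $f$ modulo torsion has degree greater than $2g-2$, so the stack of stable maps is smooth at $(f,P)$. In suitable formal coordinates, the universal map near $b$ is
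\[
\tau\longmapsto\bigl(x_0+\tau^2,\ \alpha(\tau^2)+\tau\beta(\tau^2)\bigr),
\]
with coefficients in the completed local ring of $\M$. Put $\varepsilon=\beta(0)$. The ramification scheme in the universal curve $\pi\colon\cC\to\M$ is $\mathcal R=\{\tau=\varepsilon=0\}$, which has codimension $2$. Let $\cN$ be the cokernel of $T_\pi\to f^*T_S$. The Koszul complex gives an exact sequence on $\cC$
\[
0\to\cN(-P)\to\cL\to\cL|_{\mathcal R}\to0 .
\]
Since $R\pi_*\cL=0$ near our point, the cokernel $R^1\pi_*\cN(-P)$ of the differential of $\ev$ is isomorphic to $\cO_\M/(\varepsilon)$. Hence the Jacobian determinant is a unit times $\varepsilon$.

On the arc, the part of the double point locus belonging to $(b,b)$ consists of the pairs $(\tau,-\tau)$ with $\beta(\tau^2)=0$. As $f$ is birational, $\beta$ does not vanish identically on the special fiber. Let $\beta_0$ be its Weierstrass polynomial, of degree $\nu$. Then
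\[
\operatorname{disc}\bigl(\beta_0(\tau^2)\bigr)=\pm4^\nu\beta_0(0)\operatorname{disc}(\beta_0)^2,
\]
and $\beta_0(0)$ is a unit times $\varepsilon$. Thus $\ord\mu\equiv\ord\varepsilon \pmod 2$.
\end{proof}

\section{Invariance}

We return to an arbitrary field $k$ of characteristic $0$. The following statement contains Theorem~\ref{thm:intro-inv}.

\begin{thm}\label{thm:inv}
Let $(S,\Delta)$ satisfy Hypothesis~\ref{hyp}, and suppose that $-K_S\cdot D\ge4$. If $P,P'\in U(k)$ are $R$-equivalent in $Y$, then
\[
N_g(S,D,P)-N_g(S,D,P')\in\fa(P).
\]
\end{thm}

\begin{proof}
We first work over $k'=k((s))$. This field is large: an irreducible smooth $k'$-variety with a rational point has a dense set of them. By a theorem of Koll\'ar \cite[Theorem 23]{Kol04}, two $R$-equivalent points of a smooth projective rationally connected variety over a large field are joined by one very free rational curve. So there is $\varphi\colon\P^1_{k'}\to Y_{k'}$ with $\varphi(0)=P$, $\varphi(\infty)=P'$ and $\varphi^*T_Y$ ample. Composing with the squaring map, we may assume that $H^1(\varphi^*T_Y(-3))=0$.

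The morphisms with these two values and this vanishing form a smooth scheme. Let $\mathcal H$ be its component containing $\varphi$. The evaluation $\mathcal H\times\Gm\to Y_{k'}$ is smooth, and $\mathcal H(k')$ is dense. Replacing $\varphi$ by a general point of $\mathcal H(k')$, we may assume that $\varphi(\Gm)$ misses $Y_2$. By generic smoothness, we may also assume that $\M\times_Y\Gm$ is a smooth curve wherever $\M$ is smooth.

Let $\lambda\colon B\to\P^1_{k'}$ be the smooth completion of the pullback of the finite \'etale cover $\ev^{-1}(U)\to U$. Represent the discriminant of the double point locus by a rational function $\mu$ on $B$ which is a unit over $0$ and $\infty$. By Lemma~\ref{lm:residue}, the difference of the two counts in $\W(k')$ is a sum of transfers from fields $L=k'(x)$, where $x$ lies over $\Gm$ and $\ord_x(\mu\,d\lambda)$ is odd.

Fix such an $x$. Let $(f\colon C\to S,P_x)$ be the corresponding geometric point of $\M$. Its image curve is defined over $L$, and so is the stable map itself when it has no automorphisms. The morphism $\varphi$ shows that $z(P_x)=z(P)_L$. We claim that this class is effective, or that a component of $\Delta$ is defined over $L$. We go through the types of Proposition~\ref{prop:walls}.

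Suppose the type is (i) or (ii) and $H^0(f^*\omega_S(P_x))=0$. Then $B$ coincides with $\M\times_Y\Gm$ near $x$, so $\ord_xd\lambda$ is the order of the Jacobian determinant of $\ev$. By Proposition~\ref{prop:parity}, $\ord_x(\mu\,d\lambda)$ is even, contrary to the choice of $x$. This excludes type (ii). It also shows that in type (i) the line bundle $f^*\omega_S(P_x)$ has a nonzero section over $L$. By the projection formula, the image in $S_L$ of the divisor of this section represents $K_S\cdot D+[P_x]$.

In type (iii), let $f'\colon C'\to S_L$ be the normalization of the image. The configuration lifts to $C'$. The line bundle $f'^*\omega_S(P_x)$ has degree $g-1$ on a curve of genus $g-1$, so it has a nonzero section by Riemann--Roch. Again $z(P_x)$ is effective. In type (iv), the unique component of $\Delta$ contained in the image is defined over $L$. The claim follows.

It remains to descend to $k$. Let $\ell$ be the residue field of the discretely valued field $L$, so that $k'\subseteq\ell((s))\subseteq L$. The specialization map $\CH_0(S_L)\to\CH_0(S_\ell)$ preserves effectivity \cite[Section 20.3]{Ful}, and $\ell$ is algebraically closed in $L$. So $\ell$ is one of the fields of Definition~\ref{df:ideal}. By Springer's theorem $\W(k')=\W(k)\oplus\lra s\W(k)$, and likewise for $\ell((s))$. Hence
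\[
\Tr_{L/k'}\W(L)\subseteq\Tr_{\ell((s))/k'}\W\bigl(\ell((s))\bigr)\subseteq\fa(P)\oplus\lra s\fa(P).
\]
Projecting onto the first summand proves the theorem.
\end{proof}

\begin{defi}
The class of $N_g(S,D,P)$ in $\W(k)/\fa(P)$ is the \emph{quadratic Gromov--Witten invariant of genus $g$} attached to $S$, $D$ and the $R$-equivalence class of $P$.
\end{defi}

\section{Lefschetz fibrations and the genus-lowering formula}

\subsection{Surgeries}
We extend the construction of \cite[Section 3]{BW} to several nodes.

\begin{defi}\label{df:lef}
An \emph{$r$-nodal Lefschetz fibration} is a flat projective family $\cX\to\Spec k[[t]]$ with regular total space, together with a divisor $\Delta$ smooth over the base, such that:
\begin{enumerate}[\rm(1)]
\item the generic fiber of $(\cX,\Delta)$ satisfies Hypothesis~\ref{hyp};
\item the special fiber $X$ is a geometrically rational surface, whose singular points are $r$ rational nodes outside $\Delta$;
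\item the completed local rings of $\cX$ at the nodes are $k[[t,x,y,z]]/(q_i+t)$, for nondegenerate quadratic forms $q_i(x,y,z)$ of a common discriminant $\delta$;
\item the class $-K_X-\Delta$ is nef, and $-K_X$ has positive degree on each integral geometric curve not contained in $\Delta$.
\end{enumerate}
\end{defi}

For $d\in k^*$, make the base change $t\mapsto(d/\delta)t^2$ and blow up the nodes. We obtain a regular family $\cX(d)$, with generic fiber $\Sigma(d)$ over $F=k((t))$. Its special fiber is the transverse union of the minimal resolution $\widetilde S$ of $X$ and of $r$ disjoint smooth quadrics $Q_i=Q_i(d)$. The curve $E_i=\widetilde S\cap Q_i$ is the conic $q_i=0$. It is a $(-2)$-curve on $\widetilde S$ and a plane section of $Q_i$. The Galois group acts on the two rulings of $Q_i$ as it does on $\pm\sqrt d$.

Over $\bar k$, line bundles on $\cX(d)$ correspond to tuples of line bundles on $\widetilde S$ and the $Q_i$ whose degrees agree on each $E_i$. Those that are trivial on the generic fiber are generated by the $\cO(Q_i)$. This is proved in \cite[Section 3.2]{BW} for one node. The proof uses only the regularity of $\cX(d)$ and the vanishing of $H^1(\cO)$ and $H^2(\cO)$ on the components and double curves, so it applies here. For $d=1$, the \emph{vanishing cycle} $\gamma_i$ is the class of the tuple which is $(1,-1)$ on $Q_i$ and trivial elsewhere. It is Galois invariant. So it lies in $\Pic\Sigma(1)$ whenever $\Sigma(1)$ has an $F$-point, as will be the case below.

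For a field $\ell\supseteq k$, let $\fb_\ell\subseteq\W(\ell)$ be the ideal of transfers from finite extensions over which some $E_i$ has a point. Thus $\fb=\fb_F$. These ideals are preserved by transfers and by extension of scalars.

For the rest of this section, $D$, $g$, $P$ and the $p_i$ are as in Theorem~\ref{thm:intro-AB}. We write $D$ also for its pullbacks to $\widetilde S$, $\Sigma(d)$ and $\Sigma(1)$. By Hensel's lemma the lifts of the chosen points are Zariski dense, so general lifts exist.

\begin{prop}\label{prop:ab}
Suppose that $r=g$, and that some $E_i$ has a point over the field of definition of each geometric component of $\Delta$. Then on $\Sigma(d)$ we have $\fa(P\cup\{p_1,\dots,p_g\})\subseteq\fb$.
\end{prop}

\begin{proof}
Let $L/F$ be a finite extension, with residue field $\ell$, over which no $E_i$ has a point. All closed points of $E_{i,\ell}$ then have even degree. For a zero-cycle on $\cX(d)_{0,\ell}$, let $\varepsilon_i$ be the parity of the degree of its part on $Q_i$. An integral curve either lies in $Q_i$ or meets it only along $E_i$. So $\varepsilon_i$ factors through $\CH_0$.

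Consider the specialization of $z=[P]+\sum[p_i]+K_{\Sigma(d)}\cdot D$. The canonical class and $D$ extend to line bundles pulled back from $\cX$, which are trivial on the $Q_i$. Their product therefore specializes to a cycle on $\widetilde S$. It follows that $\varepsilon_i(z_L)=1$ for $i=1,\dots,g$. An effective cycle of degree $g-1$ cannot have odd degree on $g$ disjoint surfaces, so $z_L$ is not effective.
\end{proof}

\subsection{Curves on the special fiber}
We treat two enumerative problems together. The \emph{marked} problem counts curves of genus $g$ and class $D$ on $\Sigma(d)$ through $P$ and the $p_i$. The \emph{unmarked} problem counts curves of genus $g-r$ and class $D-\sum l_i\gamma_i$ on $\Sigma(1)$ through $P$.

Let $\widetilde C\subset\widetilde S$ be an integral curve of genus $g-r$ through $P$, with the same anticanonical degree as $D$. Only finitely many classes will be relevant. Since $P$ consists of $n-r$ general points, Lemma~\ref{lm:severi} shows that $\widetilde C$ is nodal and meets each $E_i$ transversely, in a reduced divisor $I_i$.

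A \emph{broken curve} is obtained from the normalization of such a $\widetilde C$ by attaching curves in each $Q_i$ at the points of $I_i$. In the unmarked problem we attach one line at each point. In the marked problem we choose two points of $I_i$ and attach the plane section through them and $p_i$; at each remaining point we attach one line. As $p_i$ is general, this plane section is a smooth conic, and it avoids the points where two of the lines meet.

\begin{prop}\label{prop:broken}
Each broken curve deforms uniquely to a nodal curve on the generic fiber through the lifted points. The deformation is defined over the unramified extension corresponding to the field of definition of the broken curve, and it preserves $\mu$. Every solution of the unmarked problem arises in this way. So does every solution of the marked problem over whose field of definition no $E_i$ has a point.
\end{prop}

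\begin{proof}
A broken curve is immersed in $\cX(d)_0$, and locally it is a Cartier divisor. Indeed, near a point of $I_i$ the family is $xy=t$ with a further coordinate $w$, and the curve is $w=h_1(x)+h_2(y)$. Its deformations are thus locally unobstructed. Those through the prescribed sections are governed by the cohomology of its normal line bundle twisted down by the marked points.

This twisted bundle has Euler characteristic $0$. A section vanishes on $\widetilde C$ because $P$ is general. It then vanishes on each line, where the normal bundle is $\cO$. It also vanishes on each conic, where the normal bundle is $\cO(2)$ and there are three zeros. So both cohomology groups vanish, and the deformation exists and is unique, also after any base change. The local equation shows that its generic fiber has smooth source. Its double point locus is finite \'etale over the base, so $\mu$ is preserved.

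Conversely, consider a solution defined over a finite extension $L$ of $F$, with residue field $\ell$. Let $f\colon C\to\cX(d)_{0,\bar k}$ be its stable limit. By uniqueness of stable limits, the group $G=\Gal(\overline F/L)$ acts on $C$, compatibly with its quotient $\Gal(\bar k/\ell)$. We apply Section~\ref{sec:limits} to the composite of $f$ with the contraction onto $X$. By \eqref{eq:codim} we have $\sum\rho_i\ge n-r$.

In the unmarked problem the expected number of points is $n-r$. So Lemma~\ref{lm:limit} gives $\Delta'=\emptyset$ and $e_J=1$ for all junctions. Hence there is only one principal component.

In the marked problem, suppose that no $E_i$ has an $L$-point. Let $J_i$ be the junction containing the marked point over $p_i$. It is stable under $G$. Its points of attachment to principal components map to $E_i$, so none of them is fixed by $G$. In particular $e_{J_i}\ge2$. Lemma~\ref{lm:limit} now forces $\Delta'=\emptyset$, $e_{J_i}=2$, and $e_J=1$ for all other junctions. The rational point of $P$ singles out a $G$-stable principal component $\Gamma$. Some element of $G$ exchanges the two points of attachment of $J_i$, so if one lies on $\Gamma$ then both do. Since $C$ is connected, $\Gamma$ is the only principal component.

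In both problems the principal component $\Gamma$ has genus at most $g-r$. The inequality $\rho_1\ge n-r$ then shows that it maps birationally onto a curve $\widetilde C$ as above. All junctions are therefore trees of rational curves.

Let $J$ be a connected component of $f^{-1}(Q_i)$. On the total space of the stable model, the part of the pullback of $Q_i$ supported on $J$ is a vertical Cartier divisor. So it has degree $0$ on $C$. It has degree $e_J$ on $\Gamma$, by transversality, and $\cO(Q_i)|_{Q_i}=\cO(-1)$. Hence $J$ maps to a curve of degree $e_J$ in $Q_i$. This is a line if $e_J=1$. For $J=J_i$ it is a curve of degree $2$ through $p_i$ and two points of $I_i$. As $p_i$ lies on no line through a point of $I_i$, it is the smooth conic considered above. Stability excludes any further component, so $f$ is a broken curve. By uniqueness, the solution is its deformation.
\end{proof}

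By the description of line bundles on $\cX(d)$, a broken curve gives a solution of the required class exactly in the following case. The curve $\widetilde C$ has class $D-\sum j_iE_i$, so that $\deg I_i=2j_i$. Moreover the numbers of lines in the two rulings of $Q_i$ are $(j_i-1,j_i-1)$ in the marked problem, and $(j_i-l_i,j_i+l_i)$ in the unmarked one.

We compute the contribution of $Q_i$ to $\mu$, which is the sign character of the Galois action on ordered pairs of curves that meet. The pairs formed by a line and the conic make up two isomorphic Galois sets, and contribute nothing. The same holds for pairs of lines when $d=1$. In the marked problem the lines meet at $(j_i-1)^2$ nodes. An automorphism exchanging the rulings exchanges the two branches at all of these nodes, so the contribution is $d^{\,j_i-1}$ modulo squares.

Let $I$ be a reduced divisor of degree $2j$ on $E_i$, over a field $\ell$. Following \cite[Section 4]{BW}, let $\binom Im\in\W(\ell)$ be the trace form of the Galois set of $m$-element subsets of $I$. Let $T(I)$ be the trace form of the Galois set whose elements are a $2$-element subset of $I$ together with an assignment of $j-1$ of the remaining points to each ruling of $Q_i(d)$. Proposition~\ref{prop:broken} yields
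\begin{align}
N_g\bigl(\Sigma(d),D,P\cup\{p_i\}\bigr)&\equiv\sum_{\widetilde C}\Tr_{k(\widetilde C)/k}\Bigl(\lra{\mu(\widetilde C)}\prod_i\lra{d^{\,j_i-1}}T(I_i)\Bigr)\pmod\fb,\label{eq:marked}\\
N_{g-r}\Bigl(\Sigma(1),D-\sum l_i\gamma_i,P\Bigr)&=\sum_{\widetilde C}\Tr_{k(\widetilde C)/k}\Bigl(\lra{\mu(\widetilde C)}\prod_i\binom{I_i}{j_i-l_i}\Bigr).\label{eq:unmarked}
\end{align}
Both sums run over the curves $\widetilde C$ in all the classes $D-\sum j_iE_i$.

\subsection{Binomial coefficients on a conic}
Modulo $\fb_\ell$, the forms just defined depend only on the degree of $I$.

\begin{lemma}\label{lm:binom}
Let $I$ be a reduced divisor of degree $2j$ on $E_{i,\ell}$. Then, modulo $\fb_\ell$,
\[
\lra{d^{\,j-1}}T(I)\equiv j(-2)^{j-1}\equiv\sum_{l\ge1}(-1)^{l-1}l^2\binom{I}{j-l}.
\]
\end{lemma}

\begin{proof}
Put $E=E_{i,\ell}$. We may assume that $j\ge1$ and $E(\ell)=\emptyset$. The effective divisors of degree $2j$ on $E$ form the projective space $|-jK_E|$. Outside a subset of codimension $2$, a nonreduced divisor has exactly one multiple point. This is a point of $E$ over the field of definition of the divisor.

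Any two reduced divisors can be joined to a general third one by lines avoiding that subset. Over such a line, each of our Galois sets defines a cover which is \'etale away from the nonreduced divisors. Apply Lemma~\ref{lm:residue} with $\mu=1$. It shows that $T(I)$ and $\binom Im$ are independent of $I$ modulo $\fb_\ell$.

A line of $Q_i$ through $p_i$ is defined over $k(\sqrt d)$ and meets $E_i$ once. So $E$ has infinitely many points over $\ell(\sqrt d)$, and we may take $I$ to consist of $j$ closed points with this residue field. The Galois action then factors through a group of order $2$. Free orbits contribute elements of $\fb_\ell$, so each trace form is congruent to the number of fixed points. Also $\lra d\equiv-1$, since $\lra1+\lra d$ is a transfer from $\ell(\sqrt d)$.

A fixed point for $T(I)$ consists of one of the $j$ conjugate pairs, and of a bijection from each other pair to the set of rulings. There are $j2^{j-1}$ of them, which gives the first congruence. The number of fixed subsets of size $j-l$ is the coefficient of $x^l$ in $(x+x^{-1})^j$. The sum on the right is thus congruent to
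\[
-\frac12\Bigl(x\frac{d}{dx}\Bigr)^2(x+x^{-1})^j\Big|_{x=-1}=j(-2)^{j-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-AB}]
Multiply \eqref{eq:unmarked} by $\prod_i(-1)^{l_i-1}l_i^2$ and sum over $l_1,\dots,l_r\ge1$. Apply Lemma~\ref{lm:binom} to each factor, over $\ell=k(\widetilde C)$. Since $\Tr_{\ell/k}\fb_\ell\subseteq\fb_k$, the result is congruent to the right side of \eqref{eq:marked}.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Real surfaces}\label{sec:real}
Let $k=\R$. The signature of $N_g(S,D,P)$ is the number of real curves through $P$, each counted with the parity of its number of solitary nodes. For a connected component $X$ of $S(\R)$, the parity of the number of points on $X$ defines a homomorphism $\CH_0(S)\to\Z/2$. Call $X$ \emph{odd} if this homomorphism is nonzero on $z(P)$, that is, if
\[
\#(P\cap X)+w_1(X)\cdot w_1(D|_X)\equiv1\pmod2 .
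\]

\begin{cor}
Let $(S,\Delta)$ satisfy Hypothesis~\ref{hyp} over $\R$, with no component of $\Delta_\C$ real, and let $-K_S\cdot D\ge4$. Suppose that $S(\R)$ has at least $g+1$ odd components. Then the signed count of real curves of genus $g$ and class $D$ through $P$ depends only on the number of points of $P$ on each component of $S(\R)$.
\end{cor}

\begin{proof}
An effective cycle of degree $g-1$ meets at most $g-1$ components. So $z(P)$ is not effective over $\R$, and $\fa(P)\subseteq\Tr_{\C/\R}\W(\C)=0$. The $R$-equivalence classes in $Y(\R)$ are its connected components \cite{Kol99}. The result now follows from Theorem~\ref{thm:inv}.
\end{proof}

For del Pezzo surfaces this is Shustin's invariance with respect to the points \cite{Shu}, for the sign that counts all solitary nodes. The corollary also applies in genus $m-1$ to the conic bundles $x^2+y^2=p(\tau)w^2$ whose real part consists of $m$ spheres, with an odd number of points on each. Invariants of this kind beyond del Pezzo surfaces were taken as a hypothesis in \cite{Bru1}.

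\subsection{Cubic surfaces}
Consider the fibration of \cite[Section 6.3]{BW},
\[
P_3(x,y,z)+P_2(x,y,z)w+tw^3=0,
\]
where the smooth conic $E=\{P_2=0\}$ meets the cubic $\{P_3=0\}$ transversely. Suppose that $E(k)=\emptyset$, and choose $d$ such that $E$ has a point over $k(\sqrt d)$. The surface $\widetilde S$ is a blow-up of $\P^2_k$, and $Q(d)$ is the Weil restriction of $E_{k(\sqrt d)}$. Both are $k$-rational, so general $P$ and $p_1$ exist for every \'etale algebra with a factor $k$.

Let $\nu_E$ be the norm form of the quaternion algebra of $E$. It is nonzero in $\W(F)$ and annihilates $\fb$. Theorems~\ref{thm:intro-inv} and~\ref{thm:intro-AB} and Proposition~\ref{prop:ab} give the following.

\begin{cor}
Let $D$ be as in Theorem~\ref{thm:intro-AB}. For every general configuration $P'$ on the cubic surface $\Sigma(d)$ that is $R$-equivalent to $P\cup\{p_1\}$, we have in $\W(F)$
\[
\nu_E\cdot N_1(\Sigma(d),D,P')=\nu_E\cdot\sum_{l\ge1}(-1)^{l-1}l^2\,N_0(\Sigma(1),D-l\gamma,P).
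\]
\end{cor}

\subsection{Conic bundles}
Fix $g\ge1$, a nonsquare $a\in k^*$, and distinct $e_1,\dots,e_g\in k^*$. In the notation of Example~\ref{exa:hyp}, consider the family of conic bundles
\[
\cX:\qquad x^2-ay^2=\tau\prod_{i=1}^g\bigl((\tau-e_i)^2-t\bigr)\,w^2 .
\]
It is a $g$-nodal Lefschetz fibration, with $q_i=(x^2-ay^2)/e_i-z^2$ and $\delta=a$. The surface $\Sigma=\Sigma(a)$ is obtained by replacing $t$ with $t^2$. The quadrics $Q_i(a)$ have rational points. The components of $\Delta$ are defined over $k(\sqrt a)$, over which the $E_i$ have points. So Proposition~\ref{prop:ab} applies.

Let $S_0$ be the conic bundle $x^2-ay^2=\tau w^2$. It is a $k$-rational del Pezzo surface of degree $6$. We write $N_{S_0,A,\sigma}$ for its genus $0$ invariants \cite{KLSW1}, which are computed in \cite{BRW}.

\begin{thm}\label{thm:conic}
Let $b\ge0$, and let $\sigma$ be an \'etale $k$-algebra of degree $2b+5$ with a factor $k$. Choose $P$ of type $\sigma$ and $p_1,\dots,p_g$ as in Theorem~\ref{thm:intro-AB}. For every general configuration $P'$ on $\Sigma$ that is $R$-equivalent to $P\cup\{p_1,\dots,p_g\}$,
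\[
N_g\bigl(\Sigma,-K_\Sigma+(b+g)\Phi,P'\bigr)\equiv N_{S_0,\,-K_{S_0}+b\Phi,\,\sigma}\pmod\fb .
\]
\end{thm}

\begin{proof}
By Theorem~\ref{thm:inv} and Proposition~\ref{prop:ab}, it suffices to evaluate \eqref{eq:marked} for $D=-K+(b+g)\Phi$. The surface $\widetilde S$ is the blow-up of $S_0$ at the points of $\Delta$ over $e_1,\dots,e_g$, and $E_i$ is the strict transform of the fiber over $e_i$. A curve $\widetilde C$ that contributes satisfies $2\le2j_i=\widetilde C\cdot E_i\le\widetilde C\cdot\Phi=2$. So $j_i=1$ and $T(I_i)=\lra1$ for all $i$. The class $D-\sum E_i$ is the pullback of $-K_{S_0}+b\Phi$. Hence the sum in \eqref{eq:marked} is the quadratic count of rational curves of this class on $S_0$ through $P$.
\end{proof}

\begin{cor}\label{cor:nonreal}
Let $k=\C(a,c,u)$ be a rational function field, and let $e_i=ci^2$. For every $g\ge1$, the genus $g$ invariants of Theorem~\ref{thm:conic} for $b=0$ and the algebras $k^5$ and $k^3\times k(\sqrt u)$ have distinct images in $\W(F)/\fb$.
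\end{cor}

\begin{proof}
All the $E_i$ are isomorphic to the conic $x^2-ay^2=cz^2$. So $\fb$ is annihilated by $\lra{1,-a}\otimes\lra{1,-c}$. By \cite{KLSW1},
\[
N_{S_0,-K_{S_0},\sigma}=\lra{-1}\chi^{\mathbb A^1}(S_0)+\lra1+\Tr_{\sigma/k}\lra1 .
\]
The two invariants therefore differ by $\lra{1,-u}$ modulo $\fb$. The Pfister form $\lra{1,-a}\otimes\lra{1,-c}\otimes\lra{1,-u}$ is anisotropic over $F$, so this difference does not lie in $\fb$.
\end{proof}

The two counts in Corollary~\ref{cor:nonreal} have the same rank, and the field $F$ has no orderings. So in every genus the invariants of Theorem~\ref{thm:inv} carry information that ranks and signatures do not.

\end{document}
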